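\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\z{{\mathfrak z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Uniqueness of maximal complexifications]{Uniqueness and non-uniqueness of maximal adapted complexifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halverscheid and Iannuzzi showed that a Riemannian homogeneous manifold has a unique maximal adapted complexification if its geodesics extend to entire curves. We prove uniqueness, and characterize the domain, for every complete real-analytic manifold on which the linearized geodesic flow is single-valued in complex time along a set of geodesics of positive measure. We then show that uniqueness fails for homogeneous manifolds in general, from dimension three on, and we classify the Lie groups on which it holds for all left-invariant metrics. Every other Lie group, for instance every semisimple group of dimension greater than three, has an open set of left-invariant metrics with infinitely many maximal adapted complexifications.
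\end{abstract}

\maketitle

\section{Introduction}

A complete real-analytic Riemannian metric on $M$ singles out a complex structure near the zero section of $TM$, the \emph{adapted} one, for which the tangent bundles of geodesics are holomorphic curves (\cite{GS}, \cite{LS}). A domain around $M$ which carries it is called an adapted complexification. Each of these lies in a maximal one. If the maximal one is unique, it is a complex manifold canonically attached to the metric.

Maximal domains have been studied for symmetric spaces (\cite{BHH}, \cite{Ge}) and for naturally reductive metrics on $SL_2(\R)$ (\cite{HI2}). The general result is due to Halverscheid and Iannuzzi \cite[Theorem 3.2]{HI1}. They assume that $M=G/K$ with $\dim_\C G^\C=\dim_\R G$, and that the geodesics have the form $\exp\varphi(t,v)K$ with $\varphi$ real-analytic and entire in $t$. Evaluation at time $i$ then gives a polar map $P:TM\to G^\C/K^\C$, and the unique maximal domain is the component of $M$ in the regular locus of $P$. Polar maps of connections are studied in \cite{Sz}. In recent work of Forman and Sz\H{o}ke, reported and continued in \cite{F}, they yield global adapted polarizations on Lie groups whose geodesic flow is complete in imaginary time, among them the two-step nilpotent groups. Such completeness is a strong restriction. Complex geodesics have poles for the generic left-invariant metric on $SU(2)$ (\cite{ABI}) and on the group of motions of the plane (\cite{F}).

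Here we determine how far the theorem of \cite{HI1} extends. We replace the polar map by the Jacobi curve $\Lambda(v,t)=\ker D_v(\pi\circ\Phi_t)$, where $\Phi_t$ is the geodesic flow and $\pi:TM\to M$ the projection. No group action is needed and singularities are allowed (see Theorem \ref{main} for the precise statement):

\medskip\noindent
{\it If the Jacobi curves of a set of geodesics of positive measure are single-valued in complex time, then the maximal adapted complexification is unique. It is the component of $M$ in the locus where $\Lambda(\cdot,i)$ is real-analytic and transverse to its conjugate.}

\medskip
One would like to have uniqueness for all homogeneous manifolds, with no assumption on the flow. This turns out to be false, and for Lie groups there is a complete answer (Theorem \ref{class}):

\medskip\noindent
{\it All left-invariant metrics on a connected Lie group have a unique maximal adapted complexification if and only if its Lie algebra $\g$, with centre $\z$, satisfies one of the following conditions.
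\begin{itemize}
\item[(a)] $\g$ is nilpotent of step at most two.
\item[(b)] $\g=\R\ltimes_A\R^m$, where $A^2$ is a multiple of the identity.
\item[(c)] $\dim\g/\z\le2$, or $\dim\g/\z=3$ and $\g$ is unimodular.
\end{itemize}
On any other group, a non-empty open set of left-invariant metrics have infinitely many maximal adapted complexifications.}

\medskip
Thus uniqueness holds for all left-invariant metrics on $SU(2)$ and $SL_2(\R)$. It fails for some on $SU(3)$, on $SO(4)$ and on certain solvable groups of dimension three (Corollary \ref{examples}). We know of no earlier example of non-uniqueness.

The Jacobi curve description of the adapted structure near $M$ comes from \cite{LS} and \cite{HK}. Branching in complex time is a classical obstruction to integrability, going back to Kovalevskaya (see \cite{Z}), and single-valuedness of the geodesic flow on $SL_2(\C)$ is studied in \cite{EFR}. Branching alone does not imply non-uniqueness, since the complex structure may degenerate before a branch point is reached. The main step, Lemma \ref{positive}, produces geodesics along which it does not.

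\section{Preliminaries}

Let $M$ be a connected, complete, real-analytic Riemannian manifold. We identify $TM$ with $T^*M$ and $M$ with the zero section. Let $\omega=\sum dq_j\wedge dp_j$, let $H(v)=|v|^2/2$ be the Hamiltonian of $\Phi_t$, and put $N_s(v)=sv$. As in \cite{HI1}, an \emph{adapted complexification} is a connected open set $\Omega\supset M$ with a real-analytic complex structure for which all maps $t+is\mapsto N_s\Phi_t v$ are holomorphic on the preimage of $\Omega$.

Such a structure $J$ exists and is unique near $M$. Integrability and adaptedness are real-analytic identities for the tensor $J$. Hence the adapted complexifications are exactly the domains around $M$ to which $J$ extends as a real-analytic tensor field. By Zorn's lemma each lies in a maximal one.

The \emph{Jacobi curve} of $v\in TM$ is the curve of Lagrangian subspaces
$$\Lambda(v,t)=\ker D_v(\pi\circ\Phi_t)\otimes\C\ \subset\ T_v(TM)\otimes\C .$$
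It is real-analytic in $(v,t)$, and we use the same symbol for its continuations to complex time $z$. For $s>0$ and $t\in\R$ one has
\begin{equation}\label{scale}
\Lambda(N_s\Phi_tv,z)=D(N_s\Phi_t)\,\Lambda(v,t+sz).
\end{equation}
For $v$ near $M$ the Jacobi curve is holomorphic on $\{|z|<2\}$ and
\begin{equation}\label{hk}
\Lambda(v,i)=T^{0,1}_v
\end{equation}
for the adapted structure (\cite[Sect.~2 and 3]{HK}; the proof is local on $M$).

We call a Lagrangian subspace \emph{positive} if the Hermitian form $h(w)=\frac i2\,\omega(w,\bar w)$ is positive definite on it. In Darboux coordinates $h(w)=-\im(\delta q\cdot\overline{\delta p})$. A positive subspace is transverse to its conjugate, and $D(N_s\Phi_t)$ preserves positivity. The subspace $\Lambda(v,i)$ is positive for $v$ near $M$.

Suppose that the complexified geodesic has been continued along a path, and let $w(z)\in\Lambda(v,z)$. Then $D\Phi_zw(z)$ is vertical, so it is a covector $\eta(z)$. Differentiating it, and using that $D\Phi_z$ is symplectic, gives the first of the identities
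\begin{equation}\label{velocity}
\omega(w',w)=-\langle\eta,\eta\rangle,\qquad \omega(\tilde K(v),w)=\eta(K).
\end{equation}
In the second, $K$ is a Killing field and $\tilde K$ its lift to $TM$, which is invariant under the flow. Consequently \emph{the germ of the Jacobi curve at $z$ determines the inner products of Killing fields along the geodesic near $z$.}

For a left-invariant metric on a Lie group $G$ we write $TG=G\times\g^*$. The $\g^*$-component $\mu(z)$ of a geodesic solves the Euler equation. The linearized flow solves a linear system whose coefficients are polynomial in $\mu(z)$, in $H$ and in the structure constants. So the Jacobi curve continues along every path along which $\mu(z)$ does, and it depends holomorphically on these data.

We shall use two extension theorems. Let $D\subset\C^N$ be a polydisc and $\Delta\subset\C$ a disc about $0$.

\medskip\noindent
{\it Sadullaev--Chirka} \cite[Theorem 1]{SC}. Let $f$ be holomorphic on $D\times\Delta$. Suppose that for $a$ in a non-pluripolar subset of $D$ the function $f(a,\cdot)$ extends holomorphically to the complement of a closed polar set in $\C$. Then $f$ extends holomorphically to $(D\times\C)\setminus S$, with $S$ closed and pluripolar.

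\medskip\noindent
{\it Levi} (see \cite{Si}). If $D'\subset D$ is open and non-empty, every meromorphic function on $(D\times\Delta)\cup(D'\times\C)$ extends meromorphically to $D\times\C$.

\medskip
Recall also that closed pluripolar sets do not disconnect domains, and that subsets of $\R^N$ of positive measure are not pluripolar in $\C^N$. In particular the slice $\{z:(a,z)\in S\}$ is polar for almost every real $a$.

\section{A characterization of maximal adapted complexifications}

We first prove uniqueness in the absence of branching, and then describe a kind of branching which destroys it. Call a Jacobi curve \emph{single-valued} if its germ at $0$ extends holomorphically to the complement of a closed polar subset of $\C$, for example a discrete one. Our hypothesis is

\medskip
(U)\quad {\it $\Lambda(v,\cdot)$ is single-valued for all $v$ in a subset of $TM$ of positive measure.}

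\begin{theorem}\label{main}
Let $M$ be a connected, complete, real-analytic Riemannian manifold satisfying {\rm(U)}. Then almost every Jacobi curve is single-valued. Let $\mathcal R\subset TM$ be the set of points near which $v\mapsto\Lambda(v,i)$ is defined almost everywhere and agrees almost everywhere with a real-analytic distribution $L$ such that $L\cap\bar L=0$. Then the component $\Omega_M$ of $\mathcal R$ containing $M$ is an adapted complexification, with $T^{0,1}=L$, and it contains all the others.
\end{theorem}

\begin{proof}
Near $(v_0,0)$, in local coordinates, $\Lambda(v,z)$ is the graph of a matrix which is holomorphic on a set $D\times\Delta$. If $\Lambda(v,\cdot)$ is single-valued, the entries of this matrix extend meromorphically off a closed polar set, hence holomorphically off a larger one.

Suppose that every neighbourhood of $v_0$ contains a set of such $v$ of positive measure. By the theorem of Sadullaev and Chirka, $\Lambda$ has a holomorphic extension $\tilde\Lambda$ to $(D\times\C)\setminus S$, with $S$ closed and pluripolar. Then almost every Jacobi curve near $v_0$ is single-valued. So the points $v_0$ in question form a non-empty, open and closed set, which must be $TM$. The extensions $\tilde\Lambda$ from different charts are compatible, because they agree near $z=0$ and $S$ does not disconnect.

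The local distributions in the definition of $\mathcal R$ patch together, and by \eqref{hk} they extend $T^{0,1}$. Hence $\Omega_M$ is an adapted complexification.

Now let $\Omega$ be any adapted complexification and $L$ its bundle of $(0,1)$-vectors. On a connected neighbourhood of $\Omega\times\{i\}$ define the real-analytic map
$$L^\sharp(v,t+is)=D(N_s\Phi_t)^{-1}L(N_s\Phi_tv).$$
By \eqref{scale} and \eqref{hk} it equals $\Lambda$ near $M\times\{i\}$. It is therefore holomorphic in $t+is$, and it extends holomorphically to a complex neighbourhood of each point $(v,i)$. Consider the set of $v\in\Omega$ for which this extension agrees with $\tilde\Lambda$ near $(v,i)$, off $S$. This set is open and contains $M$. It is closed because $S$ does not disconnect. So it is all of $\Omega$.

For almost every $v\in\Omega$ the slice of $S$ is polar. For such $v$ the Jacobi curve thus extends across $i$, with value $L^\sharp(v,i)=L(v)$. Hence $\Omega\subset\mathcal R$, and so $\Omega\subset\Omega_M$.
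\end{proof}

In the situation of \cite[Theorem 3.2]{HI1}, $\Lambda(v,z)$ is the kernel of the differential of $v\mapsto\gamma_v(z)\in G^\C/K^\C$, where $\gamma_v$ is the complexified geodesic. It is entire in $z$ and real-analytic in $v$. Moreover $\Lambda(v,i)$ meets its conjugate exactly when it contains a real vector, that is, when $DP_v$ is singular. So Theorem \ref{main} contains that result. Here are two further immediate cases, the second of which is also accessible by the methods of \cite{HI1} and \cite{F}.

\begin{cor}\label{entire}
Condition {\rm(U)} holds if every geodesic is the orbit of a one-parameter group of isometries. It holds for all left-invariant metrics on nilpotent groups of step at most two.
\end{cor}

\begin{proof}
If $\Phi_tv=(g_t)_*v$, then $D_v\big((g_{-t})_*\circ\Phi_t\big)$ is a one-parameter group $e^{tC}$, and $\Lambda(v,z)=e^{-zC}\Lambda(v,0)$ is entire. In the second case $\mu|_{[\g,\g]}$ is conserved. Once it is fixed, the Euler equation is linear, so its solutions are entire.
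\end{proof}

Consider now a left-invariant metric on a connected Lie group $G$. A \emph{positive loop} for $v\in\g^*$ is a path $\sigma:[0,2]\to\C$ with the following properties:
\begin{itemize}
\item it starts at $0$ along the imaginary axis, $\im\sigma(\tau)>0$ for $\tau>0$, and $\sigma(1)=\sigma(2)$;
\item the solution of the Euler equation with initial value $v$ continues along $\sigma$;
\item $\Lambda(v,\sigma(\tau))$ is positive for all $\tau>0$.
\end{itemize}
The metric is \emph{branched} if, for some positive loop, the germs of the Jacobi curve at $\tau=1$ and $\tau=2$ differ. A Lie algebra is \emph{tame} if none of its inner products is branched.

A positive loop remains positive under small real changes of $v$, of $H$ and of the structure constants. Indeed, positivity for small $\tau$ holds uniformly by \eqref{scale}, and the rest of the path is compact. So being branched is an open condition. Say that $\g$ \emph{degenerates} to $\g_0$ if the bracket of $\g_0$ is a limit of brackets isomorphic to that of $\g$. It follows that \emph{every degeneration of a tame Lie algebra is tame.}

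\begin{prop}\label{many}
A branched left-invariant metric on $G$ has infinitely many maximal adapted complexifications. Infinitely many are also maximal among the $G$-invariant ones.
\end{prop}

\begin{proof}
Let $\sigma$ be a positive loop for $v$ along which the germ changes. For $\sigma(\tau)=t+is$ put $v_\tau=N_s\Phi_tv$. By \eqref{scale}, the Jacobi curves of all points near $v_\tau$ continue along the real segment from $0$ to $-t/s$, followed by $(\sigma|_{[0,\tau]}-t)/s$. This path ends at $i$. The values there form a germ $L_\tau$ of a positive real-analytic distribution at $v_\tau$. Since the path depends continuously on $\tau$, the $L_\tau$ give an analytic continuation of $J$ along $\tau\mapsto v_\tau$. By \eqref{scale}, $L_\tau$ determines the germ of $\Lambda(v,\cdot)$ at $\sigma(\tau)$. Hence $L_1\ne L_2$, although $v_1=v_2$.

In the left trivialization $J$ is a germ at $0$ of a real-analytic map $\g^*\to\mathrm{End}(\g\oplus\g^*)$. Let $\hat O$ be the manifold of all germs obtained from it by analytic continuation, and $\rho:\hat O\to\g^*$ the projection. We have shown that the local diffeomorphism $\rho$ is not injective. Note that $\dim G\ge3$, since in lower dimension the curvature is constant and the Jacobi curves are entire.

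Let $\Omega_1,\dots,\Omega_k$ be any adapted complexifications. There is an open subset of $\g^*$ over each point of which $\hat O$ has at least two points. So we may choose $a_1,\dots,a_k\in\hat O$, with distinct non-zero projections, such that $a_j$ is not a germ of the complex structure of $\Omega_j$ restricted to $\Omega_j\cap\g^*$. Join the initial germ to each $a_j$ by a path in $\hat O$. By general position, we can arrange that the projections are embedded arcs meeting only at $0$.

Then $\rho$ is injective on the compact union of these paths, hence on a connected open neighbourhood $O$ of it. So $G\times\rho(O)$ is an invariant adapted complexification. If it were contained in $\Omega_j$, the two complex structures would agree on it, against the choice of $a_j$. Thus no finite family contains all invariant adapted complexifications. Both assertions follow from Zorn's lemma.
\end{proof}

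\section{Groups with an abelian ideal of codimension one}

Here we study the Lie algebras $\g_A=\R X\ltimes\R^m$ with $[X,y]=Ay$, whose Jacobi curves are given by quadratures. Given an inner product, we take for $X$ a unit normal to $\R^m$; this changes $A$ only by a non-zero factor. The simply connected group has coordinates $(x,y)$ in which the left-invariant fields are $\partial_x$ and $(e^{xA}u)\cdot\partial_y$, $u\in\R^m$. With momenta $(\xi,p)$,
$$H=\tfrac12\xi^2+V(x,p),\qquad V(x,p)=\tfrac12\,q(e^{xA^T}p),$$
where $q$ is a positive definite quadratic form. The vector $p$ and the value $E$ of $H$ are conserved, and $x'=\xi=\sqrt{2(E-V)}$.

Let $v$ be a point at which $dE,dp_1,\dots,dp_m$ are independent. Complete $\alpha=(\delta E,\delta p)$ to real linear Darboux coordinates $(\beta,\alpha)$ on $T_v(TG)$. Where $\xi(z)\ne0$ we have $\Lambda(v,z)=\{\beta=-B(z)\alpha\}$ with $B$ symmetric, and positivity means $\im B>0$. Since $\xi\,\delta\xi=\delta E-V_p\delta p$ on vertical vectors, \eqref{velocity} gives
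\begin{equation}\label{Bprime}
B'(z)[\alpha]=\frac{(\delta E-V_p\,\delta p)^2}{\xi^2}+V_{pp}[\delta p].
\end{equation}
Square brackets denote the value of a quadratic form. As $dz=dx/\xi$, the increment of $B$ along a path $\Gamma$ in the $x$-plane is
\begin{equation}\label{incr}
-\Hess_{(E,p)}\int_\Gamma\xi\,dx .
\end{equation}

Assume that $A$ is not scalar. Choose real $y_*$ and $p_*$ such that
$$F(x)=\langle p_*,e^{xA}y_*\rangle\quad\text{satisfies}\quad F(0)=0,\ F'(0)=1 ,$$
and fix $x_0>0$ with $F>0$ on $(0,x_0]$. Put $q_0(p)=\langle p,y_*\rangle^2$. As $p_*$ and $A^Tp_*$ are independent, they are orthogonal for some positive definite form $q_1$. We consider the metrics $q=q_0+\eps q_1$ and the initial point
$$v_\eps:\qquad x=\eps^2,\quad y=0,\quad \xi=0,\quad p=p_* .$$
This geodesic spends a long imaginary time near $x=0$. The next lemma shows that the positivity gained there outweighs what is lost on any fixed path afterwards.

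\begin{lem}\label{positive}
Let $\Gamma$ range over paths of bounded length which start at $x_0$ and lie in a compact subset of $\{F\ne0\}$. For all small $\eps>0$ and all such $\Gamma$, the geodesic of $v_\eps$ continues along a path $\sigma$ on which $x$ runs through $[\eps^2,x_0]$ and then through $\Gamma$. The path $\sigma$ starts at $0$ along the imaginary axis. Apart from its initial point it lies in the upper half-plane, and $\Lambda(v_\eps,\cdot)$ is positive on it. On $\Gamma$ one has $\xi=-iF(1+O(\eps))$.
\end{lem}

\begin{proof}
The positive constants $c,C$ below do not depend on $\eps$. Write
$$V=\tfrac12\langle p,e^{xA}y_*\rangle^2+\eps V_1(x,p).$$
By the choice of $q_1$ we have $\partial_xV_1(0,p_*)=0$. For a tangent vector at $v_\eps$ put
$$f(x)=\langle\delta p,e^{xA}y_*\rangle,\qquad\varphi=f(0),\qquad
\delta e=\delta E-\eps\,\partial_pV_1(0,p_*)\,\delta p .$$

\smallskip\noindent
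{\it Step 1: $\eps^2\le x\le\eps$.} Here $V_x=x(1+O(\eps))$. In imaginary time $z=is$ the equation of motion is $d^2x/ds^2=V_x$. So $x$ is real, and it increases from $\eps^2$ to $\eps$ in a time $T\sim\log(1/\eps)$.

Let $0<s\le T$ and $w\in\Lambda(v_\eps,is)$. Let $(\delta x,\delta y,\delta\xi,\delta p)$ be the solution of the linearized equations with initial value $w$. With a dot for the derivative in imaginary time,
$$\dot{\delta x}=i\,\delta\xi,\quad\dot{\delta\xi}=-i(V_{xx}\delta x+V_{xp}\delta p),\quad
\dot{\delta y}=i(V_{px}\delta x+V_{pp}\delta p),\quad\dot{\delta p}=0 .$$
Hence $\dot h=-|\dot{\delta x}|^2-\Hess V[\delta x,\delta p]$, where the real Hessian is read as a Hermitian form. At time $is$ we have $\delta x=0$ and $\delta y=0$, so $h=0$. Putting $\psi=\delta x+\varphi$, we obtain $\psi(s)=\varphi$ and
$$h(w)=\int_0^s\big(|\dot\psi|^2+\Hess V[\delta x,\delta p]\big).$$
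For $0\le x\le\eps$ we have $F=O(\eps)$ and $F'\delta x+f=\psi+O(\eps)(|\delta x|+|\delta p|)$. Therefore
\begin{align*}
\Hess V[\delta x,\delta p]&=|F'\delta x+f|^2+\eps\,\partial_p^2V_1[\delta p]+O(\eps)\,|\delta x|\,(|\delta x|+|\delta p|)\\
&\ge\tfrac14|\psi|^2+c\eps|\delta p|^2-C\eps|\varphi|^2 .
\end{align*}
Minimizing with one prescribed end value gives
$$I:=\int_0^s\big(|\dot\psi|^2+\tfrac14|\psi|^2\big)\ \ge\ \tfrac12\tanh(s/2)\,\max\big(|\psi(0)|^2,|\varphi|^2\big).$$
Since $\eps s/\tanh(s/2)\le\eps(2+T)\to0$, it follows that
\begin{equation}\label{inner}
h(w)\ge\tfrac12I+c\,\eps s\,|\delta p|^2 .
\end{equation}
The right side vanishes only if $w=0$. So $\Lambda(v_\eps,is)$ is positive.

Evaluating $\delta E=V_x\delta x+V_p\delta p$ at $v_\eps$ gives
$$\eps^{-2}\delta e=\psi(0)+O(\eps)\big(|\psi(0)|+|\delta p|\big).$$
Thus \eqref{inner} at $s=T$ yields, for real $\alpha$,
\begin{equation}\label{norm}
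\im B(iT)[\alpha]\ge c\,\mathcal N,\qquad \mathcal N:=\eps^{-4}\,\delta e^2+\varphi^2+\eps T\,|\delta p|^2 .
\end{equation}

\smallskip\noindent
{\it Step 2: $x$ runs through $[\eps,x_0]$ and $\Gamma$.} Here $|F|$ is comparable to $|x|$. Write $k^2=2(V-E)=F^2+\kappa$. Then
$$\kappa=2\eps\big(V_1(x,p_*)-V_1(\eps^2,p_*)\big)-F(\eps^2)^2=O(\eps|x|^2).$$
So $k=F(1+O(\eps))$ does not vanish, and the solution continues with $\xi=-ik$ and $z=iT+i\int_\eps^xdx/k$. In particular $\im z\ge T-C>0$.

Write $V_p\delta p-\delta E=Ff+r$. By \eqref{Bprime}, for real $\alpha$,
$$\im\big(B(z)-B(iT)\big)[\alpha]=\re\int_\eps^x\Big(\frac{\eps\,\partial^2_pV_1[\delta p]}{k}+\frac{f^2\kappa-2Ffr-r^2}{k^3}\Big)dx .$$
The first term is non-negative on $[\eps,x_0]$, and it contributes $O(\eps|\delta p|^2)$ on $\Gamma$. For the second we use
$$f=\varphi+O(|x||\delta p|),\qquad r=-\delta e+O(\eps|x||\delta p|).$$
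The integrals of $1$, $|x|^{-1}$, $|x|^{-2}$, $|x|^{-3}$ along the path are $O(1)$, $O(T)$, $O(\eps^{-1})$, $O(\eps^{-2})$ respectively. So the second term contributes at most
$$C\Big(\eps T\varphi^2+\eps|\delta p|^2+\eps^{-1}|\varphi\,\delta e|+T|\delta p|\big(|\delta e|+\eps|\varphi|\big)+\eps^{-2}\delta e^2\Big)$$
in absolute value. Now $|\delta e|\le\eps^2\sqrt{\mathcal N}$, $|\varphi|\le\sqrt{\mathcal N}$ and $|\delta p|\le\sqrt{\mathcal N/\eps T}$. As $T\to\infty$ and $\eps T\to0$, each of these errors is $o(1)\mathcal N$. By \eqref{norm}, $\im B(z)>0$.
\end{proof}

\begin{lem}\label{mono}
Suppose that $\g_A$ is tame. Let $\Gamma$ be a path in $\{F\ne0\}$ from $x_1$ to $x_2$ with $\int_\Gamma dx/F=0$. For complex $(q,E,p)$ near $(q_0,0,p_*)$, let $\xi$ be the branch of $\sqrt{2(E-V)}$ on $\Gamma$ which is close to $-iF$.
\begin{itemize}
\item[(i)] One has $e^{(x_2-x_1)A}y_*=\pm y_*$.
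\item[(ii)] If $\int_\Gamma dx/\xi=0$ for all these $(q,E,p)$, then $\int_\Gamma\xi\,dx$ is affine in $(E,p)$ for each $q$ near $q_0$.
\end{itemize}
\end{lem}

\begin{proof}
For $(q,E,p)$ in a small polydisc about $(q_0,0,p_*)$, the implicit function theorem lets us move the end point $x_2$ holomorphically so that $\int dx/\xi=0$. The modified path corresponds to a closed loop in time. The increments of $B$ and $B'$ along it, computed from \eqref{Bprime}, are holomorphic functions on the polydisc.

Join $x_0$ to $x_1$ in $\{F\ne0\}$. For small $\eps$ the data of $v_\eps$ lie in the polydisc, and Lemma \ref{positive} gives a positive loop. All nearby real $(q,E,p)$ come from initial points near $v_\eps$, because $V_x(v_\eps)\ne0$. They give positive loops too. By tameness the increments vanish on an open set of real points, hence on the whole polydisc.

Now (ii) follows from \eqref{incr}. By \eqref{Bprime}, the form $B'$ determines successively $\xi^2$, $V_p$ and $V_{pp}$. At the centre of the polydisc $V_{pp}[\delta p]=\langle\delta p,e^{xA}y_*\rangle^2$, and (i) follows.
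\end{proof}

We need one residue computation. Let $A$ be diagonalizable with eigenvalues in $\{\lambda,0,-\lambda\}$, where $\lambda\neq0$. Let $p=p^++p^0+p^-$ be the corresponding decomposition for $A^T$, and put $u=e^{\lambda x}$. Then $u^2\xi^2$ is a polynomial in $u$ of degree at most four, and
$$-\xi^2=q(p^+)\,u^2+2q(p^+,p^0)\,u+O(1)\qquad(u\to\infty).$$
If $q(p^+)\ne0$, then along a large circle in the $u$-plane
\begin{equation}\label{res}
\oint\frac{dx}\xi=0,\qquad\oint\xi\,dx=\pm\frac{2\pi}{\lambda}\,\frac{q(p^+,p^0)}{\sqrt{q(p^+)}} .
\end{equation}

\begin{prop}\label{nec}
If $\g_A$ is tame, then
\begin{equation}\label{star}
A^2\text{ is scalar,}\quad\text{or}\quad\rank A\le1,\quad\text{or}\quad\rank A=2\text{ and }\tr A=0 .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $A^2$ is not scalar.

\smallskip\noindent
{\it Case 1: $A$ is not nilpotent.} Let $\lambda$ be an eigenvalue of maximal modulus. Take any $y_*$ which is not an eigenvector and has a non-zero component in the generalized $\lambda$-eigenspace. Such vectors are dense. The admissible $p_*$ span the annihilator of $y_*$, and the cyclic subspace generated by that component is not contained in $\C y_*$. So we can choose $p_*$ such that $e^{\lambda x}$ occurs in $F$ with a non-zero polynomial coefficient.

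Let $x_1=t/\lambda$ with $t\to+\infty$. All other eigenvalues $\lambda'$ satisfy $\re(\lambda'/\lambda)<1$. Hence $F(x_1+\zeta)/F(x_1)\to e^{\lambda\zeta}$ and
$$F(x_1)\int_{x_1}^{x_1+\zeta}\frac{dx}F\ \longrightarrow\ \frac{1-e^{-\lambda\zeta}}\lambda ,$$
locally uniformly in $\zeta$. By Hurwitz's theorem the integral has zeros $\zeta_t\to2\pi i/\lambda$. Lemma \ref{mono}(i) gives $e^{2\pi iA/\lambda}y_*=\pm y_*$ in the limit. By density $e^{2\pi iA/\lambda}=\pm\mathrm{Id}$, and the sign is $+$ because $\lambda$ is an eigenvalue. So $A$ is diagonalizable with eigenvalues in $\lambda\mathbb Z$, hence in $\{\lambda,0,-\lambda\}$. As $A^2$ is not scalar, there is a non-zero $e\in\ker A^T$.

Our choice of $p_*$ means that $q_0(p_*^+)\ne0$. By \eqref{res} and Lemma \ref{mono}(ii), $q(p^+,p^0)/\sqrt{q(p^+)}$ is affine in $p$ for all $q$ near $q_0$. Differentiating in the direction $e$, we see that $q(p^+,e)^2$ is a constant multiple of $q(p^+)$. For generic $q$, the restriction of $q$ to the $\lambda$-eigenspace is non-degenerate and $q(\cdot,e)$ does not vanish on it. So this eigenspace is a line. The same applies to $-\lambda$ if it is an eigenvalue, and \eqref{star} follows.

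\smallskip\noindent
{\it Case 2: $A^d\ne0=A^{d+1}$ with $d\ge2$.} Take $y_*$ with $A^dy_*\ne0$, and $p_*$ such that $F$ has degree $d$. Suppose that $d\ge3$. As $x_1\to+\infty$,
$$\frac{F(x_1)}{x_1}\int_{x_1}^{x_1\zeta}\frac{dx}F\ \longrightarrow\ \frac{1-\zeta^{1-d}}{d-1}$$
for $\zeta$ near the unit circle. So the integral vanishes for some $\zeta$ close to $e^{2\pi i/(d-1)}\ne1$. By Lemma \ref{mono}(i), $e^{cA}y_*=\pm y_*$ for some $c\ne0$. Since $A$ is nilpotent, this forces $Ay_*=0$, a contradiction.

So $d=2$ and $\tr A=0$. Suppose that $\rank A\ge3$. Then $A$ has a second non-trivial Jordan block. So we can choose $y_*$ and $\tilde y$ such that $A^2\tilde y=0$ and $y_*,Ay_*,A^2y_*,\tilde y,A\tilde y$ are independent. Thus
$$\langle p,e^{xA}y_*\rangle=a_0+a_1x+a_2x^2,\qquad\langle p,e^{xA}\tilde y\rangle=b_0+b_1x,$$
where the $a_j$ and $b_j$ are independent linear functions of $p$. As $\xi^2$ is a quartic in $x$, Lemma \ref{mono}(ii) applies to a large circle. Take $E=0$ and $q=q_0+t\langle\cdot,\tilde y\rangle^2$, and differentiate at $t=0$. We find that
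$$\frac1{2\pi i}\oint\frac{(b_0+b_1x)^2\,dx}{a_0+a_1x+a_2x^2}=\frac{2b_0b_1}{a_2}-\frac{a_1b_1^2}{a_2^2}$$
is affine in $p$, which it is not.
\end{proof}

\begin{prop}\label{suff}
If $A^2$ is scalar or $\rank A\le1$, then every inner product on $\g_A$ satisfies {\rm(U)}.
\end{prop}

\begin{proof}
If $A^2=0$, apply Corollary \ref{entire}. Otherwise we are in the setting of \eqref{res}. Either $p^0=0$ for all $p$, or $\lambda$ is real and simple and $p^-=0$ for all $p$.

Take $v$ with $dE,dp_1,\dots,dp_m$ independent. The function $u=e^{\lambda x}$ solves $u'^2=\lambda^2u^2\xi^2$, whose right side is a polynomial of degree at most four. So $u$ is meromorphic on $\C$, and by \eqref{Bprime} so is $B'$. The flow is regular away from the zeros and poles of $u$. It therefore suffices to show that $B$ has no increment around these points.

In both cases $q(p^+)=0$ implies $q(p^+,p^0)=0$, and then $u$ is entire. So if $u$ has a pole, then $q(p^+)\ne0$ and the pole is simple. The second integral in \eqref{res} is zero in the first case and linear in $p$ in the second. By \eqref{incr} the increment vanishes. Zeros of $u$ are treated by replacing $\lambda$ with $-\lambda$; in the second case there are none.
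\end{proof}

We also need one family of algebras which arises by perturbing some $\g_A$.

\begin{lem}\label{five}
For $n\ge5$, let $\mathfrak l_t$ be the Lie algebra with basis $e_1,\dots,e_n$ and non-zero brackets
$$[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_5,\qquad[e_2,e_4]=te_5 .$$
If $t\ne0$, then $\mathfrak l_t$ is not tame.
\end{lem}

\begin{proof}
All $\mathfrak l_t$ with $t\ne0$ are isomorphic. In coordinates $(x,y_2,\dots,y_n)$, with $\partial_j=\partial/\partial y_j$, the left-invariant fields are
$$e_1=\partial_x,\quad e_2=\partial_2+x\partial_3+(\tfrac12x^2-ty_4)\partial_5,\quad e_3=\partial_3+x\partial_5,\quad e_j=\partial_j\ \ (j\ge4).$$
The algebra $\mathfrak l_0$ has the form $\g_A$ with $X=e_1$. Take $y_*=e_2$, and let $p_*$ have components $p_3=1$, $p_5=2$ and $0$ otherwise. Then $F=x+x^2$. Choose $q_1$ to be the sum of $p_4^2$ and a form in the other variables.

For small $\eps$ the quartic $\xi^2$ has its roots near $0$ and $-1$. Hence $\oint dx/\xi=0$ on the circle $|x|=2$, and Lemma \ref{positive} gives a positive loop. On its closed part $y_2'=F+O(\eps)$, so $y_2=\mathrm{const}+ix+O(\eps)$. As $\oint dz=0$,
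$$\oint y_2\,dz=-\oint\frac{x\,dx}{F}+O(\eps)=-2\pi i+O(\eps).$$
Fix $\eps$ such that this is not zero.

For small $t\ne0$ use the same inner product, initial point and path in time. The loop is still positive, and still $\oint y_2\,dz\ne0$. Hamilton's equations give $y_4'=\eps p_4$ and $p_4'=2ty_2'$. So $y_4$ changes along the loop by $2\eps t\oint y_2\,dz\ne0$. On the other hand
$$\partial_5=e_5,\qquad\partial_3=e_3-xe_5,\qquad\partial_2=e_2-xe_3+(\tfrac12x^2+ty_4)e_5$$
are Killing fields, and $\langle\partial_3,\partial_5\rangle$ and $\langle\partial_2,\partial_5\rangle$ determine $x$ and $y_4$. By \eqref{velocity}, the germ of the Jacobi curve changes along the loop.
\end{proof}

\section{Arbitrary Lie groups}

We now combine the previous section with degenerations of Lie algebras. One more family with property (U) is needed. Its generic member is the classical gyrostat, whose Euler equation is solved by elliptic functions (\cite{V}).

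\begin{prop}\label{top}
If $\g$ is unimodular and $\dim\g/\z=3$, then every inner product on $\g$ satisfies {\rm(U)}.
\end{prop}

\begin{proof}
Write $\g=\R^3\oplus\R^k$ with $\R^k$ central. The bracket is
$$[u,u']=\big(N(u\times u'),\,N'(u\times u')\big),\qquad u,u'\in\R^3,$$
and unimodularity means that $N$ is symmetric. Conversely, every symmetric $N$ and every $N'$ define a Lie algebra. So the data $a=(N,N',H,\mu)$, where $\mu\in\g^*$ is the initial value, form a convex open subset $\mathcal P$ of a real vector space.

The Jacobi curve is the graph of $-B(a,z)$, where $B(a,z)\,\delta\mu=(\delta\gamma\,\gamma^{-1})(z)$ is the variation of the geodesic $\gamma$ issuing from the identity. This matrix is holomorphic near $\mathcal P\times\{0\}$. We show that it is meromorphic on $D'\times\C$, for a complex neighbourhood $D'$ of one point of $\mathcal P$. Levi's theorem, applied along chains of polydiscs, then shows that $B(a,\cdot)$ is meromorphic on $\C$ for all $a\in\mathcal P$.

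Near $(N,N')=(\mathrm{Id},0)$ the complexified algebra is isomorphic to $\mathfrak{so}_3(\C)\oplus\C^k$, by maps which depend holomorphically on $(N,N')$. So we may work with this algebra. Write $\mu=(\nu,c)$ and $\gamma=(g,y)$. Then $c$ is constant and
$$\nu'=\nu\times\theta,\qquad g'=g\,\hat\theta,\qquad y'=R^T\nu+Qc,\qquad\text{where }\theta=S\nu+Rc .$$
Here $S,R,Q$ are the blocks of $H$, and $\hat\theta u=\theta\times u$. The vector $g\nu$ is constant.

Choose a real base point at which $S$ has distinct eigenvalues, $\nu\cdot\nu\ne0$, and the complex level curve of $(\nu\cdot\nu,H)$ is smooth. Its projective closure is a smooth intersection of two quadrics, so it has genus one. It meets the plane at infinity transversally, in the four points $\nu\cdot\nu=\nu\cdot S\nu=0$. The field $\nu\times\theta$ is dual to the Poincar\'e residue form, so it is holomorphic and nowhere zero on the closure. All this persists for nearby complex data. Thus $\nu$ is meromorphic in $(a,z)$, with simple poles $z_j(a)$.

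The residue $\nu_{-1}$ at a pole satisfies $S\nu_{-1}\times\nu_{-1}=\nu_{-1}$. This has two consequences. First, $\nu_{-1}$ is determined by $S$ and by the point at infinity, so it is locally independent of $\mu$. Hence $\delta y'$ has no residues, and $\delta y$ is meromorphic.

Second, the residue of $\hat\theta$ is skew and has the eigenvalue $1$, so its eigenvalues are $0,\pm1$. The local monodromy of the Fuchsian system $g'=g\hat\theta$ is therefore unipotent. It also lies in the stabilizer in $SO_3(\C)$ of the non-isotropic vector $g\nu$. This stabilizer is a torus, so the monodromy is trivial. Since $g$ grows at most like a power of $|z-z_j(a)|^{-1}$, locally uniformly in $a$, it is meromorphic in $(a,z)$. So is $\delta g\,g^{-1}$.
\end{proof}

\begin{theorem}\label{class}
Let $G$ be a connected Lie group, $\g$ its Lie algebra and $\z$ the centre of $\g$. The following are equivalent.
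\begin{enumerate}
\item Every left-invariant metric on $G$ has a unique maximal adapted complexification.
\item Every left-invariant metric on $G$ satisfies {\rm(U)}.
\item One of the following holds:
\begin{itemize}
\item[(a)] $\g$ is nilpotent of step at most two;
\item[(b)] $\g\cong\g_A$ with $A^2$ scalar;
\item[(c)] $\dim\g/\z\le2$, or $\dim\g/\z=3$ and $\g$ is unimodular.
\end{itemize}
\end{enumerate}
If they fail, there is a non-empty open set of left-invariant metrics on $G$, each of which has infinitely many maximal adapted complexifications, and infinitely many maximal $G$-invariant ones.
\end{theorem}

\begin{proof}
If $\dim\g/\z\le2$, then $\g\cong\g_A$ with $\rank A\le1$. So (3) implies (2), by Corollary \ref{entire} and Propositions \ref{suff} and \ref{top}. By Theorem \ref{main}, (2) implies (1). In view of Proposition \ref{many} and the openness of branching, it remains to prove that a tame $\g$ satisfies (3).

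For $X\ne0$ let $A_X$ be the map induced by $\ad X$ on $\g/\R X$. Keep $X$ fixed and scale a complement of $\R X$ by $t\to0$. This degenerates $\g$ to $\g_{A_X}$. By Proposition \ref{nec}, every $A_X$ satisfies \eqref{star}.

\smallskip\noindent
{\it Case 1: $\g$ is not nilpotent.} Let $\h$ be a Cartan subalgebra. Let $X\in\h$ be generic, so that the roots take distinct non-zero values on it. By \eqref{star}, $A_X$ is diagonalizable and its non-zero eigenvalues agree up to sign. Hence $\h$ is abelian and
$$\g^\C=\h^\C\oplus\g_\alpha\oplus\g_{-\alpha}$$
for some root $\alpha$, where $\h$ acts on $\g_{\pm\alpha}$ by the scalars $\pm\alpha$ and $\g_{-\alpha}$ may be zero. The spaces $\g_{\pm\alpha}$ are abelian, and $\z^\C=\ker\alpha$.

If $\dim\h\ge2$, then $A_X$ has a kernel, so $A_X^2$ is not scalar. By \eqref{star}, $\dim\g_{\pm\alpha}\le1$, and (c) holds.

Let $\h=\R X$. If $[\g_\alpha,\g_{-\alpha}]=0$, then $[X,\g]$ is an abelian ideal of codimension one, and (b) holds. Otherwise $[e,f]=X$ for some $e\in\g_\alpha$ and $f\in\g_{-\alpha}$. For $e'\in\g_\alpha$ the Jacobi identity gives
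$$\alpha(X)e'=[[e,f],e']=[e,[f,e']]\in\C e .$$
So $\g_\alpha$ is a line, and likewise $\g_{-\alpha}$. Thus $\g^\C\cong\mathfrak{sl}_2(\C)$, and (c) holds.

\smallskip\noindent
{\it Case 2: $\g$ is nilpotent of step at least three.} In characteristic zero the identity $(\ad X)^2=0$ forces step at most two. So the $X$ with $(\ad X)^2\ne0$ are dense. For these $X$ we have $A_X^2\ne0$ and $\rank A_X=\rank\ad X$, because $X\notin[X,\g]$. By \eqref{star} and density, $\rank\ad W\le2$ for all $W\in\g$. (Such algebras are classified in \cite{KMS}; we argue directly.)

Fix $X,Y$ such that $Z=[X,Y]$ and $U=[X,Z]$ are non-zero. Then $[X,\g]=\mathrm{span}(Z,U)$. The centralizer $\mathfrak c$ of $X$ contains $U$ and is complementary to $\mathrm{span}(Y,Z)$. Since $\ad(X+tW)$ has rank at most two for all $t$, the map $\ad W$ sends the kernel of $\ad X$ into its image. That is,
$$[\g,\mathfrak c]\subset\mathrm{span}(Z,U).$$
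Now $U$ lies deeper than $Z$ in the lower central series, and $[\g,U]$ lies deeper than $U$. Hence $U$ is central. Put $\mathfrak c'=\{W\in\mathfrak c:[Y,W]\in\R U\}$. As $[Y,X]=-Z$, we have $\g=\mathrm{span}(X,Y,Z)\oplus\mathfrak c'$.

\medskip\noindent
{\it Claim:} $[Y,\mathfrak c']=0$.

\medskip\noindent
{\it Proof of the claim:} Suppose that $W\in\mathfrak c'$ and $[Y,W]=bU\ne0$. Then $X,Y,Z,W,U$ are independent. Give them the weights $1,1,2,2,3$, and complete them to a basis by vectors of weight $5/2$. Multiply each basis vector by $t$ raised to its weight, and let $t\to0$. The structure constants converge, and the only brackets which survive are
$$[X,Y]=Z,\quad[X,Z]=U,\quad[Y,W]=bU,\quad[Y,Z]=aU$$
for some $a\in\R$. Replacing $Y$ by $Y-aX$, we see that the limit is $\mathfrak l_b$. This contradicts Lemma \ref{five} and proves the claim.

\medskip
So $\mathfrak c'$ commutes with $X$, $Y$ and $Z$. For $W,W'\in\mathfrak c'$ we have $[W',W]\in\mathfrak c\cap\mathrm{span}(Z,U)=\R U$. Replacing $Y$ by $Y+W'$ leaves $Z$ and $U$ unchanged, so the claim gives $[W',W]=[Y+W',W]=0$. Thus $\mathfrak c'$ is central and has codimension three. As $\g$ is unimodular, (c) holds.
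\end{proof}

\begin{cor}\label{examples}
Let $G$ be a connected Lie group.
\begin{enumerate}
\item If $\g$ is reductive, for instance if $G$ is compact, then all left-invariant metrics have a unique maximal adapted complexification if and only if $\dim[\g,\g]\le3$.
\item If $\dim G=3$, the same holds if and only if $\g$ is unimodular, or $\g\cong\g_A$ with $A$ scalar or singular.
\item Riemannian homogeneous manifolds of dimension at most two have a unique maximal adapted complexification. In every dimension $n\ge3$ there are some with infinitely many.
\end{enumerate}
\end{cor}

\begin{proof}
A non-abelian reductive algebra can only satisfy (c), which gives (1). A non-unimodular algebra of dimension three is some $\g_A$ with $\tr A\ne0$. Then $A^2$ is scalar only if $A$ is, and $\z\ne0$ only if $A$ is singular. This gives (2). In dimension at most two the curvature is constant, so (U) holds. For $n\ge3$ take $A=\mathrm{diag}(1,2,0,\dots,0)$ and apply Propositions \ref{nec} and \ref{many}.
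\end{proof}

\begin{rem}
Non-uniqueness concerns arbitrary domains, as considered in \cite{HI1}. Among fibrewise star-shaped adapted complexifications there is always a largest one, because their intersections are connected. Also, Theorem \ref{class} classifies groups and not individual metrics. A group outside the list may carry special metrics satisfying (U), such as the bi-invariant ones on a compact group. We do not know whether (U) is necessary for uniqueness for a single homogeneous metric.
\end{rem}

\end{document}
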